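\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}{Problem}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lozenges in one-third of the tilings]{Lozenges that Occur in One-Third\\ of the Tilings of a Hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central lozenge of a $(2n-1,2n,2n-1)$ or $(2n,2n-1,2n)$ hexagon is known to occur in exactly one-third of the tilings. We prove that, when the sides of a hexagon and their distances from a lozenge all grow linearly, this lozenge and the four that overlap it are the only ones that occur in a constant proportion of the tilings. We also extend the $1/3$-phenomenon, conjectured by Krattenthaler and proved by Sch\"onfelder, to any finite set of lozenges, and we show that inside the arctic ellipse it has no analogue for other shapes or positions.
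\end{abstract}
\maketitle

\section{Introduction}

The first problem on J. Propp's list \cite{P} concerns a probability that, unexpectedly, does not depend on the size of the region being tiled. It was solved by Helfgott and Gessel \cite[Theorem 17]{HG} and by Ciucu and Krattenthaler \cite{CK}. Later work has produced formulas for many other lozenges. Here we ask how far these results can go.

An {\it $(a,b,c)$ hexagon\/} is an equiangular hexagon in the triangular lattice with sides $a,b,c,a,b,c$, and a {\it lozenge\/} is the union of two adjacent unit triangles. The {\it probability\/} of a set of lozenges is the proportion of the lozenge tilings of the hexagon that contain it. By a {\it Propp lozenge\/} we mean one of the five lozenges containing at least one of the two central triangles of a $(2n-1,2n,2n-1)$ or $(2n,2n-1,2n)$ hexagon. The theorem of \cite{CK,HG} is that the central one has probability $1/3$. By symmetry, so do the other four.

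A {\it linear family\/} is a sequence of hexagons, each with a marked lozenge of a fixed orientation, in which $a,b,c$ and the distances from the center of the lozenge to the six sides are linear functions of $n$ with positive slopes. We measure distance in altitudes of a unit triangle, and we write $P(n)$ for the probability of the $n$th lozenge. The family is {\it central\/} if the nine slopes are equal. It is {\it liquid\/} if, after rescaling, the lozenges tend to a point strictly inside the inscribed ellipse; otherwise $P(n)$ tends to $0$ or $1$ \cite{CLP,G}.

Krattenthaler \cite{Kr} conjectured in 2001, and Sch\"onfelder \cite{S} recently proved, that in a central family of slope 2 we have, for large $n$,
\begin{equation}\label{Eq:KS}
P(n)=\frac13+f(n)W_n,\qquad W_n=n\binom{2n}{n}^3\bigg/\binom{6n}{3n},
\end{equation}
where $f$ is a rational function. Here $W_n\to\sqrt3/\pi$. We call $h(n)$ a {\it hypergeometric term\/} if $h=0$ or if $h(n+1)/h(n)$ is a rational function of $n$. Formula \eqref{Eq:KS} suggests three problems.

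\begin{Prob}\label{Pr1}
Find all linear families in which $P(n)$ is constant for large $n$.
\end{Prob}

\begin{Prob}\label{Pr2}
Find all liquid linear families in which $P(2n)$ is, for large $n$, a constant plus a hypergeometric term.
\end{Prob}

\begin{Prob}\label{Pr3}
Extend \eqref{Eq:KS} from one lozenge to any finite set of lozenges.
\end{Prob}

We solve all three. The families in Problem~\ref{Pr1} are exactly the families of Propp lozenges (Theorem~\ref{Thm:Main}); in particular, no constant other than $1/3$ occurs. The families in Problem~\ref{Pr2} are exactly the central ones (Theorem~\ref{Thm:Conv}). The probability in Problem~\ref{Pr3} is a polynomial in $W_n$ whose coefficients are rational functions of $n$ (Theorem~\ref{Thm:Pat}). Positive slopes are needed in Problem~\ref{Pr1}: tilings of a $(1,n,2n)$ hexagon are lattice paths, and one of the two possible first steps has probability $1/3$. We do not classify isolated lozenges of probability $1/3$, nor do we treat Problem~\ref{Pr2} for families that are not liquid.

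The argument has four steps.
\begin{enumerate}
\item Write the probability of a lozenge as a $2$ by $2$ Wronskian of hypergeometric sums.
\item Evaluate the Wronskian at one point by symmetry, and move to nearby points by contiguous relations.
\item In a central family, find two terms of the expansion of $P(n)-1/3$ and solve the resulting Diophantine equations.
\item In any liquid family, turn a closed formula into a rational solution of the contiguous relations, and compare its behavior at $n=+\infty$ and $n=-\infty$.
\end{enumerate}

Single sums for special lozenges were found in \cite{CK,F,FK,HG}, and triple sums for an arbitrary lozenge by Fischer \cite{F} and Johansson \cite{J}. Step 1 starts from Johansson's description of tilings by Hahn polynomials. Step 2 includes a short proof of \eqref{Eq:KS}; the proof in \cite{S} also uses recurrences in the parameters, found by computer from Fischer's sum. The study of closed forms along a line of parameters through contiguous relations is due, for Gauss's series, to Ebisu \cite{E} and Iwasaki \cite{I}. Iwasaki also uses asymptotics and connection formulas, as we do in step 4.

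\section{From Tilings to Wronskians}

Given a lozenge, name the sides of the hexagon so that its short diagonal is parallel to those of length $a$. Let $u_1,u_2,u_3$ be the distances from its center to three nonadjacent sides of lengths $a,b,c$, and let $v_1,v_2,v_3$ be the distances to the opposite sides. Then $u_i+v_i$ is $b+c$, $a+c$, $a+b$ for $i=1,2,3$, and $\sum u_i=\sum v_i=a+b+c$. Hence there are integers $X_i,Y_j$, unique up to a common translation, such that
\[
R=\begin{pmatrix}a-1&v_3-\frac12&u_2-\frac12\\ u_3-\frac12&b&v_1\\ v_2-\frac12&u_1&c\end{pmatrix}
=(Y_j-X_i)_{1\le i,j\le3}.
\]
By renaming the sides we may transpose $R$, which replaces $(X,Y)$ by $(-Y,-X)$, or exchange the indices 2 and 3.

Now let $X_i$, $Y_j$, and $\theta$ be complex numbers, and write $z!=\Gamma(z+1)$. We set $R_{ij}=Y_j-X_i$ and
\begin{gather*}
N=\sum_i(Y_i-X_i),\qquad \Omega=\frac1{N!}\prod_{i,j}R_{ij}!,\qquad D=\frac{\partial}{\partial X_1}+\frac{\partial}{\partial Y_1},\\
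A(k)=\prod_i(k-X_i),\qquad B(k)=\prod_i(k-Y_i),\qquad Q=A-B.
\end{gather*}
Thus $Q$ is a quadratic with leading coefficient $N$. For a polynomial $q$, let
\[
L_\theta(q)=\sum_{k\in\theta+\mathbb Z}F(k)q(k),\qquad F(k)=\frac{(-1)^{k-\theta}}{\prod_i(k-X_i)!\,(Y_i-k)!},
\]
and let $\ell_\theta$ be the column vector $(L_\theta(1),L_\theta(k))$. Since $F(k)=O(|k|^{-\Re N-3})$, the sum is analytic for $\deg q<\Re N+2$. (For integer parameters, $L_0(1)$ is Racah's sum for a Clebsch--Gordan coefficient.)

\begin{Lem}\label{Lem:C}
The sums $L_\theta$ have the following properties.
\begin{enumerate}
\item If $\Re N>0$, then $L_\theta(Q)=0$.
\item If $\Re N>0$, then raising $X_i$ by 1, or lowering $Y_j$ by 1, multiplies $\ell_\theta$ by a matrix that does not depend on $\theta$. Its entries are polynomials in $X,Y$ divided by $N$. Its determinant is $1/N$ times the product of the entries in row $i$, or column $j$, of $R$.
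\item If $X,Y$ are integers with all $R_{ij}\ge0$, then $\Omega\det(\ell_\theta,\partial_\theta\ell_\theta)=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
The sum in (1) telescopes, because
\begin{equation}\label{Eq:F}
F(k+1)A(k+1)=F(k)B(k).
\end{equation}
Each move in (2) multiplies $F$ by $\pm(k-Z)$, where $Z$ is $X_i$ or $Y_j$. Multiplication by $k-Z$ modulo $Q$ has determinant $Q(Z)/N$, and $Q(Z)$ is the stated product. By (2), these moves preserve the left side of (3) as long as $R$ stays nonnegative, so we may assume that $R=0$, and then that $X=Y=0$. In this case the partial fraction expansions of $\csc^2\pi\theta$ and its derivative give $\ell_\theta=(\cos\pi\theta,\pi^{-1}\sin\pi\theta)$.
\end{proof}

By (2), any integer shift of the parameters multiplies $\ell_\theta$ by an invertible matrix of rational functions, which we call a {\it transfer matrix}.

We return to tilings. Call a unit triangle {\it forward\/} or {\it backward\/} according as it points away from or toward the side $u_1=0$. Let $G$ be the inverse of the adjacency matrix between the two kinds of triangles. By Kenyon's theorem \cite{Ke}, if $p_i$ are forward and $q_i$ are backward triangles forming disjoint lozenges $p_i\cup q_i$, then the probability of this set of lozenges is $\det(G(p_i,q_j))$.

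Label the unit segments of the line $u_1=t$ by pairs $(t,x)$, where $x=v_2-\frac12$ at the midpoint, and give each triangle the label of its side in this direction. The lozenge with short diagonal $(t,x)$ has
\begin{equation}\label{Eq:XY}
X=(x,\ a-1+t-b,\ a-1),\qquad Y=(x+a-1,\ a-1+t,\ a-1+c).
\end{equation}
Fix $t$, and write $G(x,y)$ for the entry of $G$ at the forward triangle $(t,x)$ and the backward triangle $(t,y)$. Let
\[
w_1(x)=\frac1{x!\,(a-1+t-x)!},\qquad w_2(x)=\frac1{(x-t+b)!\,(a-1+c-x)!}.
\]
The weight $w=w_1w_2$ is supported on $a+\min(b,c,u_1,v_1)$ integers. Let $K(x,y)$ be its reproducing kernel for polynomials of degree less than $a$. The next lemma is known in other forms \cite{G,J}.

\begin{Lem}\label{Lem:G}
We have $G(x,y)=\delta_{xy}-w_1(x)w_2(y)K(x,y)$.
\end{Lem}

\begin{proof}
The column $\gamma$ of $G$ belonging to the backward triangle $(t,y)$ satisfies
\begin{equation}\label{Eq:rec}
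\gamma(s,x)+\gamma(s-1,x)+\gamma(s-1,x-1)=\delta_{st}\delta_{xy}
\end{equation}
for each backward triangle $(s,x)$, where $\gamma=0$ outside the hexagon. Applying this for $s\le t$ shows that $\gamma(t,x)-\delta_{xy}$ is a linear combination of the functions $\binom t{x-i}$, $0\le i<a$. Applying it for $s>t$, with $\gamma(b+c,x)=0$, shows that $\gamma(t,x)$ is orthogonal to the functions $\binom{b+c-t}{c+i-x}$, $0\le i<a$. These two sets of functions span $w_1$ and $w_2$, respectively, times the polynomials of degree less than $a$. The stated function is the only one with both properties.
\end{proof}

In particular, every lozenge has probability $1-w(x)K(x,x)$. This lies strictly between 0 and 1, since $w$ is supported on more than $a$ points.

\begin{Prop}\label{Prop:W}
The probability of a lozenge is $P_0$, where
\[P_\theta=-\Omega\det(\ell_\theta,D\ell_\theta).\]
Moreover, if $\ell(x)$ and $\Omega(x)$ are the values of $\ell_x$ and $\Omega$ at \eqref{Eq:XY}, then
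\begin{equation}\label{Eq:off}
G(x,y)=\frac{w_1(x)}{w_1(y)}\,\Omega(x)\,\frac{\det(\ell(x),\ell(y))}{x-y}\qquad\text{for }x\ne y.
\end{equation}
\end{Prop}

\begin{proof}
Let $j=a-1$ and $f_r(k)=\prod_{i=2,3}1/\bigl((k-X_i+r)!\,(Y_i-k)!\bigr)$, so that $f_j=w$. For real $x$ we have $L_x(q)=(-\Delta)^j(qf_0)(x)/j!$, where $\Delta$ is the forward difference. Now $-\Delta(qf_r)$ is $f_{r+1}$ times
\[q(k)(k-X_2+r+1)(k-X_3+r+1)-q(k+1)(Y_2-k)(Y_3-k).\]
This operation raises the degree by one and multiplies the leading coefficient by $b+c+2r+2-\deg q$. Hence $\ell(x)=w(x)(\pi_0(x),\pi_1(x))$, where $\pi_0$ and $\pi_1$ are polynomials of degrees $j$ and $j+1$, and $\pi_1$ has leading coefficient $\binom Nj$. Summation by parts shows that both are orthogonal to all polynomials of degree less than $j$. With Vandermonde's theorem it also gives
\[\sum_x w(x)\pi_0(x)x^j=\sum_kf_0(k)=\frac{(b+c)!}{b!\,c!\,u_1!\,v_1!}.\]
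The product of this number and $\binom Nj$ is $1/(\Omega(x)w(x))$. So by the Christoffel--Darboux formula,
\[K(x,y)=\Omega(x)w(x)\,\frac{\pi_1(x)\pi_0(y)-\pi_0(x)\pi_1(y)}{x-y},\]
and Lemma~\ref{Lem:G} gives \eqref{Eq:off}. Letting $y\to x$, we get
\begin{equation}\label{Eq:diag}
1-w(x)K(x,x)=1-\Omega\det(\ell_\theta,(D+\partial_\theta)\ell_\theta)\big|_{\theta=x}=P_0
\end{equation}
by Lemma~\ref{Lem:C}(3), since $P_\theta$ has period 1 in $\theta$.
\end{proof}

The proof of \eqref{Eq:diag} needs only that $R$ be a nonnegative integer matrix. We record two consequences of Lemma~\ref{Lem:C}(3). First, if a transfer matrix $T$ leads to new parameters, where $P_\theta$ becomes $P'_\theta$, then
\begin{equation}\label{Eq:T}
P'_\theta-P_\theta=-\Omega\det\bigl(\ell_\theta,T^{-1}(DT)\ell_\theta\bigr).
\end{equation}
Second, let $\eps^2=0$, and let a superscript $\eps$ mean that $X_1$ and $Y_1$ have both been increased by $\eps$. Then for any number $C$,
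\begin{equation}\label{Eq:eps}
\Omega\det(\ell_\theta,\ell^\eps_{\theta+C\eps})=(C-P_\theta)\,\eps.
\end{equation}
Thus $P_\theta=C$ if and only if $\ell^\eps_{\theta+C\eps}$ is parallel to $\ell_\theta$.

\section{From One Lozenge to Several}

The central lozenge of an $(m+1,m,m)$ hexagon has $R_{ij}=m$ for all $i,j$. Its probability is known \cite{CK,HG}, but Proposition~\ref{Prop:W} shows where the number $1/3$ comes from.

\begin{Lem}\label{Lem:third}
If every $R_{ij}$ equals $m$, then $P_0=\frac13-\frac13\Omega L_0(1)^2$. Here $\Omega L_0(1)^2$ is $0$ for odd $m$ and $W_n/n$ for $m=2n$.
\end{Lem}

\begin{proof}
Translating $X$, $Y$, and $\theta$ together changes $\ell_\theta$ at the rate $(0,L_\theta(1))$. Since $\ell_\theta$ is symmetric in the $X_i$ and in the $Y_j$, at our point this says that $(3D+\partial_\theta)\ell_\theta=(0,L_\theta(1))$. Taking the determinant with $\ell_\theta$ gives $1-3P_0=\Omega L_0(1)^2$. Finally, $\pm m!^3L_0(1)=\sum_k(-1)^k\binom mk^3$. This vanishes for odd $m$, and for $m=2n$ it is $(-1)^n(3n)!/n!^3$ by Dixon's identity \cite{B}.
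\end{proof}

We can now solve Problem~\ref{Pr3}.

\begin{Thm}\label{Thm:Pat}
Fix integers $a_0,b_0,c_0$, and fix $r$ disjoint lozenges, of any orientations, by their positions relative to the center of the $(2n+a_0,2n+b_0,2n+c_0)$ hexagon. For large $n$ their probability is
\[f_0+f_1(n)W_n+\dots+f_r(n)W_n^r,\]
where $f_0$ is a rational number and $f_1,\dots,f_r\in\mathbb Q(n)$ have finite limits at infinity. The number $f_0$ and these limits do not depend on $a_0,b_0,c_0$, and do not change when the set of lozenges is translated.
\end{Thm}

\begin{proof}
The parameters of a lozenge in a fixed position differ by a constant vector from $X_i=-n$, $Y_j=n$. At the latter point $\ell_0=(L_0(1),0)$ by symmetry. Applying transfer matrices, we see from Lemma~\ref{Lem:third}, \eqref{Eq:off}, and \eqref{Eq:T} that
\[G(x,y)=\tfrac13\delta_{xy}+f_{xy}(n)W_n,\qquad f_{xy}\in\mathbb Q(n).\]
The case $x=y$ is \eqref{Eq:KS}. The function $f_{xy}$ is bounded at infinity by Lemma~\ref{Lem:G}, because $\sqrt{w(x)w(y)}K(x,y)$ is an orthogonal projection and $w_i(x)/w_i(y)\to1$. All of this applies to each of the three lattice directions.

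Now take any forward triangle $p$ and backward triangle $q$ in fixed positions. Their sides lie on lines $u_i=s_i$ and $u_i=t_i$, where $\sum s_i=a+b+c-1$ and $\sum t_i=a+b+c+1$. Thus $s_i\ge t_i$ for some $i$. Recurrence \eqref{Eq:rec}, used in direction $i$, writes $G(p,q)$ as a fixed integer combination of entries $G(x,y)$ on the line $u_i=t_i$. Expanding Kenyon's determinant gives the formula.

By Gorin's local limit theorem \cite[Theorem 1]{G}, the limit of the probability is translation invariant and independent of $a_0,b_0,c_0$. This limit determines $f_0$ and the limits of the $f_j$, since $\sqrt3/\pi$ is transcendental.
\end{proof}

\section{Computing Asymptotics: Central Families}

Call a real point $(X,Y)$ {\it liquid\/} if $\max X_i<\min Y_j$ and $Q$ has nonreal zeros $k_+,k_-$, where $\Im k_+>0$. We prove the following formulas in the last section.

\begin{Prop}\label{Prop:A}
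Near each liquid point there is an analytic function $\kappa(X,Y)$, satisfying $\max X_i<\kappa<\min Y_j$ at real points, with the following properties. All expansions are in powers of $1/n$, for real $n$, and hold uniformly in a complex neighborhood of the point.
\begin{enumerate}
\item At the parameters $(nX,nY)$, with $n$ large and positive,
\[\ell_\theta=e^{-\pi\I\theta}\ell_++e^{\pi\I\theta}\ell_-,\qquad \ell_\pm=\psi_\pm\cdot(1,\rho_\pm),\]
where $\ell_\pm$ do not depend on $\theta$. As $n\to+\infty$, the functions $\rho_\pm/n$ and $e^{-2\pi\I n\kappa}\psi_+/\psi_-$ have asymptotic expansions, whose constant terms are $k_\pm$ and a nonvanishing function.
\item There are meromorphic vectors $\tilde\ell_\pm=\tilde\psi_\pm\cdot(1,\tilde\rho_\pm)$ that have, up to a common sign, the same transfer matrices as $\ell_\theta$. At $(nX,nY)$, as $n\to-\infty$, the functions $\tilde\rho_\pm/n$ and $e^{2\pi\I n\kappa}\tilde\psi_+/\tilde\psi_-$ have asymptotic expansions, whose constant terms are $k_\mp$ and a nonvanishing function.
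\item At parameters $(X,Y)$ in the range of {\rm(1)}, with no $R_{ij}$ an integer, $\tilde\ell_+$ and $\tilde\ell_-$ are, up to a common nonzero factor, the cases $j=1$ and $j=2$ of
\[\oint\frac{t^j(\ell_++t\ell_-)\,dt}{\prod_i(t-e^{2\pi\I X_i})(t-e^{2\pi\I Y_i})},\]
where the contour encloses the poles $e^{2\pi\I X_i}$ and no others.
\end{enumerate}
\end{Prop}

By Cauchy's estimates, the expansions may be differentiated with respect to the parameters. In this section we need only part (1). Write
\[X_i=\tau-\frac m2+x_i,\qquad Y_i=\tau+\frac m2+y_i,\qquad \sum x_i=\sum y_i=0,\]
and let $d=x_1-y_1$, $e=x_1+y_1$, $\alpha=X_2-X_3$, and $\beta=Y_2-Y_3$.

\begin{Lem}\label{Lem:Exp}
If the $x_i$ and $y_i$ are fixed and $M=m+\frac23\to\infty$, then
\[\pi\Bigl(P_0-\frac13\Bigr)=\frac{3d-4\cos^2\pi\tau}{2\sqrt3\,M}+\frac{c_2}{M^2}+O(M^{-3}),\]
where
\begin{multline*}
c_2=\frac{\sqrt3}{12}\,d\,(1-4\cos^2\pi\tau)+\frac{\sqrt3}{16}(3d^2+3e^2-2\alpha^2-2\beta^2)\\
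+\frac{\sin2\pi\tau}4\bigl((3d-2)e+\alpha^2-\beta^2\bigr).
\end{multline*}
\end{Lem}

\begin{proof}
For real parameters $\ell_-=\overline{\ell_+}$. Write $\rho_\pm=\mu\pm\I\nu$ and $\psi_+/\psi_-=e^{2\I S}$. Then $L_\theta(k)/L_\theta(1)=\mu-\nu\tan(S-\pi\theta)$. By Lemma~\ref{Lem:C}(3), $-P_\theta$ is the quotient of the $D$ and $\theta$ derivatives of this ratio, so
\begin{equation}\label{Eq:PS}
\pi P_0=DS-\frac{D\mu}{\nu}\cos^2S+\frac{D\nu}{2\nu}\sin2S.
\end{equation}

The functions $\mu-\tau$, $\nu$, and $S-\pi\tau$ are independent of $\tau$. They are symmetric in the $x_i$ and in the $y_i$, so their Taylor series have no linear terms. The substitution $(x,y)\mapsto(-y,-x)$ fixes the second and negates the other two. At $x=y=0$, therefore, $S-\pi\tau$ is constantly $0$ or $\pi/2$ modulo $\pi$, and it is $0$ because Dixon's sum is nonzero for even $m$.

Let $U=\sum x_i^2$ and $V=\sum y_i^2$. For $\tau=0$ we have
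\[Q(k)=3mk^2+\tfrac14m^3-\tfrac12U(k+\tfrac m2)+\tfrac12V(k-\tfrac m2)+O(1).\]
Solving for $k_+$, and using Proposition~\ref{Prop:A}(1) with these symmetries, we find that there are constants $m_0,\lambda_0,\dots,\lambda_3$ such that, with $M=m+m_0$,
\begin{align*}
\rho_+&=\tau+\frac{\I M}{2\sqrt3}+\frac{U-V-\I\sqrt3\,(U+V+\lambda_0)}{12M}+O(M^{-2}),\\
S&=\pi\tau+\Bigl(\frac{\lambda_1}M+\frac{\lambda_2}{M^2}\Bigr)(U-V)+\frac{\lambda_3}{M^2}\sum(x_i^3+y_i^3)+O(M^{-3}).
\end{align*}

To find the constants we raise $X_1$ by 1. This multiplies $\psi_+$ by $\rho_+-X_1$. So, modulo $\pi$ and up to $O(M^{-3})$, it increases $S$ by
\[\arg(\rho_+-X_1)=\frac\pi6+\frac{\sqrt3\,x'}{2M}+\frac{\sqrt3\,(9x'^2-2U-V-\frac32\lambda_0)}{12M^2},\qquad x'=x_1+\frac{m_0}2.\]
It also increases $\tau$, $M$, $U$, and $\sum x_i^3$ by $\frac16$, $-\frac13$, $2x_1+\frac23$, and $3x_1^2-U+x_1+\frac29$. So the increase in $S$ is also
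\[\frac\pi6+\frac{\lambda_1(2x_1+\frac23)}M+\frac{\frac{\lambda_1}3(U-V)+(\frac{\lambda_1}3+\lambda_2)(2x_1+\frac23)+\lambda_3(3x_1^2-U+x_1+\frac29)}{M^2}.\]
Comparing coefficients gives $m_0=\frac23$, $\lambda_1=\lambda_3=\sqrt3/4$, and $\lambda_2=\sqrt3/24$.

We have $D\tau=\frac13$, $DM=0$, $DU=2x_1$, $D\sum x_i^3=3x_1^2-U$, and $2U=3x_1^2+\alpha^2$, and similarly for $y$. Hence, up to $O(M^{-3})$,
\begin{gather*}
DS=\frac\pi3+\frac{\sqrt3\,d}{2M}+\frac{\sqrt3\,d}{12M^2}+\frac{\sqrt3\,(3d^2+3e^2-2\alpha^2-2\beta^2)}{16M^2},\\
\frac{D\mu}\nu=\frac2{\sqrt3\,M}+\frac d{\sqrt3\,M^2},\qquad \frac{D\nu}\nu=-\frac e{M^2}.
\end{gather*}
Also $S=\pi\tau+\sqrt3\,(3de+\alpha^2-\beta^2)/(8M)+O(M^{-2})$. Substituting in \eqref{Eq:PS} gives the lemma.
\end{proof}

\begin{note}
Both terms of Lemma~\ref{Lem:Exp} agree with the exact functions $f_{0,0,0,0,0}$ and $f_{2,1,0,3,-1}$ listed in the introduction of \cite{S}.
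\end{note}

We can now determine when the function $f$ in \eqref{Eq:KS} is zero.

\begin{Prop}\label{Prop:Cent}
If $P(n)=1/3$ for infinitely many $n$ in a central family of slope 2, then the family consists of Propp lozenges.
\end{Prop}

\begin{proof}
By \eqref{Eq:KS}, $P(n)=1/3$ for all large $n$. We may take $\tau$, $x_i$, and $y_i$ to be independent of $n$. Both terms in Lemma~\ref{Lem:Exp} vanish. Since $6\tau$ is an integer, this gives $3d=4\cos^2\pi\tau\in\{0,1,3,4\}$, and then
\begin{equation}\label{Eq:Dio}
3e^2-2\alpha^2-2\beta^2+d\Bigl(\frac43-d\Bigr)+\frac{4\sin2\pi\tau}{\sqrt3}\bigl((3d-2)e+\alpha^2-\beta^2\bigr)=0.
\end{equation}
Here $3e$, $\alpha$, and $\beta$ are integers.

Suppose that $3d$ is 0 or 4. Then \eqref{Eq:Dio} reads $(3e)^2=6(\alpha^2+\beta^2)$. The exponent of 3 in a nonzero sum of two squares is even, so $e=\alpha=\beta=0$. If $3d=0$, then all $R_{ij}$ equal $m$, and $m$ is odd since $\cos\pi\tau=0$. If $3d=4$, we may take $X=(1,0,0)$ and $Y=(b-1,b,b)$, and $b$ is even since $\cos^2\pi\tau=1$. These are the central lozenges of the hexagons $(m+1,m,m)$ and $(b-1,b,b)$, so they are Propp lozenges.

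Suppose next that $3d=2-\delta$, where $\delta=\pm1$. Transposing $R$ changes the sign of $\tau$, so we may assume that $\sin2\pi\tau=\sqrt3/2$. Then \eqref{Eq:Dio} reads $(3e-\delta)^2=12\beta^2$. Hence $\beta=0$, $x_1=\frac13$, and $y_1=\frac13(\delta-1)$. With $\iota=\frac12(1-\delta)$, this means that
\[R=\begin{pmatrix}a-1&a-1+\iota&a-1+\iota\\ b-\iota&b&b\\ c-\iota&c&c\end{pmatrix},\qquad b+c=2a-\delta.\]
Here $6\tau\equiv2-3a-4\iota\pmod 6$, while our conditions on $\tau$ say that $6\tau\equiv2-\iota$. So $a$ is even if $\delta=1$ and odd if $\delta=-1$. We may assume that $b<c$. If $c=b+1$, the hexagon is $(a,a-1,a)$ or $(a,a,a+1)$. Its center and that of the lozenge are midpoints of two sides of one unit triangle, so we have a Propp lozenge.

It remains to exclude $c\ge b+3$, which we do by descending to a small hexagon. As in the proof of Theorem~\ref{Thm:Pat}, $\ell_0(n)$ is parallel for large $n$ to a vector $r(n)$ of polynomials with no common zero. Let $T(n)$ be the transfer matrix from $n$ to $n-1$. By \eqref{Eq:eps}, $\ell^\eps_{\eps/3}(n)$ is parallel to $r(n)$ for large $n$. Thus $T^\eps(n)r(n)$ is parallel to $r(n-1)$ for large $n$, and hence identically. By Lemma~\ref{Lem:C}(2), $T(n)$ is finite and invertible as long as the smaller matrix $R$ is nonnegative. By downward induction, $P_0=1/3$ whenever $R$ is nonnegative.

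If $\delta=1$ we can therefore reach $b=0$ or $1$, and if $\delta=-1$ we can reach $b=1$ or $2$. For $b=0$ the weight $w$ is supported on $a$ points, so $P_0=0$ by \eqref{Eq:diag}. Otherwise, number the segments of the line $v_1=b$ by the value of $R_{21}$, from 0 to $a+b-1$, so that our lozenge is at $b-\iota$. By the formula for dented semi-hexagons \cite[Lemma 2]{HG}, the number of tilings in which the lozenges crossing this line are at $i_1,\dots,i_b$ is proportional to
\[\prod_{r<s}(i_r-i_s)^2\prod_r\omega(i_r),\qquad \omega(i)=\binom{i+c-b}{i}.\]
(The larger part of the hexagon has additional dents at $-1,\dots,b-c$.)

For $b=1$ this gives $P_0=(2a-2)/\binom{3a-2}a$ with $a\ge4$, or $P_0=1/\binom{3a}a$ with $a\ge3$. Both are less than $1/3$. For $b=2$ and $\delta=-1$ we have $c=2a-1$, with $a\ge3$ odd. The weight $\omega$ has total mass $Z=\binom{3a-1}{a+1}$ and variance $\sigma^2=3(a^2-1)/(2a-1)^2\ge\frac34$, and
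\[P_0=\frac{\omega(1)}{Z^2\sigma^2}\sum_i\omega(i)(i-1)^2\le\frac{8a^2(a-1)}{3Z}.\]
The bound is less than $1/3$ for $a\ge5$, and for $a=3$ we have $P_0=29/84$. In every case $P_0\ne1/3$, a contradiction.
\end{proof}

\section{From Linear Families to Central Families}

In a linear family we may take $(X,Y)=n(X^*,Y^*)+(X^0,Y^0)$, with integer vectors and $\max X^*_i<\min Y^*_j$. Gorin \cite[Theorem 1]{G} shows that
\[P(n)\to\frac1\pi\arccos\chi,\qquad \chi=\frac{R_{11}N-R_{12}R_{13}-R_{21}R_{31}}{2\sqrt{R_{12}R_{13}R_{21}R_{31}}},\]
where $\chi$ is evaluated at $(X^*,Y^*)$, and the limit is 0 or 1 if $|\chi|\ge1$. The condition $|\chi|<1$ describes the inside of the inscribed ellipse. From its leading coefficient and its values at $X_1$ and $Y_1$, we find that $Q$ has discriminant $4R_{12}R_{13}R_{21}R_{31}(\chi^2-1)$. So the family is liquid if and only if the point $(X^*,Y^*)$ is liquid.

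\begin{Lem}\label{Lem:Rat}
Suppose that in a liquid family $P(n)=C_0+h(n)$ for large $n$, where $h$ is a hypergeometric term. Then there are $\theta,C\in\mathbb C$ and vectors $r_0\ne0$ and $r_1$ in $\mathbb C(n)^2$ such that $\ell^\eps_{\theta+C\eps}(n)$ is parallel to $r_0(n)+\eps r_1(n)$ for all large even $n$.
\end{Lem}

\begin{proof}
We first claim that if, for some $\theta$ and all large integers $n$, the vector $\ell_\theta(n)$ is a zero of a nonzero quadratic form with coefficients in $\mathbb C(n)$, then it is parallel to a rational vector $r_0(n)$ for large even $n$.

Indeed, its slope is then one of at most two algebraic functions of $n$. The statement that the transfer matrix carries one of these at $n$ to one of these at $n+1$ holds either identically or for finitely many $n$. So eventually the choice at $n$ determines the choice at $n+1$, and for large even $n$ the slope is a single algebraic function $\rho(n)$, possibly $\infty$. Since $\rho(n+2)$ is a M\"obius transform of $\rho(n)$ over $\mathbb C(n)$, the set of finite branch points of $\rho$ is invariant under translation by 2. It is therefore empty, and the claim follows.

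By \eqref{Eq:T} we have
\[\Delta_\theta(n):=P_\theta(n+1)-P_\theta(n)=\Omega(n)E_n(\ell_\theta(n)),\]
where $E_n$ is a quadratic form over $\mathbb C(n)$. By Proposition~\ref{Prop:A}(1), $P_\theta$ is a linear combination of 1 and $e^{\pm2\pi\I\theta}$, in which the coefficient of $e^{\mp2\pi\I\theta}$ is
\[\frac{\psi_\pm}{\psi_\mp}\cdot\frac{D\rho_\pm}{2\pi\I(\rho_+-\rho_-)}.\]
Here $D\rho_\pm$ tends to $Dk_\pm$, which is nonzero because its real part is $(R_{22}+R_{33})/(2N)$, evaluated at $(X^*,Y^*)$. Thus these two conjugate coefficients are of exact order $1/n$, and are not eventually constant. In particular $E\ne0$.

If $P_\theta(n)$ is eventually equal to a constant $C$ for some $\theta$, then the claim applies to $E$, and by \eqref{Eq:eps} we may take $r_1=0$.

Suppose that this happens for no $\theta$. Then $\Delta_0(n)$ is a nonzero rational function times $h(n)$, so $\Delta_0(n+1)=g(n)\Delta_0(n)$ for some rational function $g$. We may write
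\[\Delta_\theta(n+1)-g(n)\Delta_\theta(n)=\Omega(n)E'_n(\ell_\theta(n))\]
with another quadratic form $E'$. If $E'=0$, then for large $n$ the functions $\Delta_\theta(n)$ of $\theta$ are multiples of one trigonometric polynomial, in which both $e^{2\pi\I\theta}$ and $e^{-2\pi\I\theta}$ occur. At a complex zero of this polynomial $P_\theta(n)$ is eventually constant, which we have excluded.

So $E'\ne0$, and the claim gives $\ell_0(n)=u(n)r_0(n)$ for large even $n$, with scalars $u(n)$. Since $\Delta_0=\Omega u^2E(r_0)$, the quotient $h/(\Omega u^2)$ is a rational function. Choose $r_1$ with $\det(r_0,r_1)=-h/(\Omega u^2)$. By \eqref{Eq:eps}, the lemma holds with $\theta=0$ and $C=C_0$.
\end{proof}

We now solve Problem~\ref{Pr2}.

\begin{Thm}\label{Thm:Conv}
In a liquid linear family, $P(2n)$ is a constant plus a hypergeometric term for all large $n$ if and only if the family is central.
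\end{Thm}

\begin{proof}
Central families have this property by \eqref{Eq:KS}. For the converse, we may replace $n$ by $4n$ and assume that the conclusion of Lemma~\ref{Lem:Rat} holds for all large integers $n$. From now on $X_1$ and $Y_1$ are increased by $\eps$, and all quantities lie in $\mathbb C[\eps]/(\eps^2)$. We take $\kappa$ and $k_\pm$ at $(X^*,Y^*)$.

Let $r=r_0+\eps r_1$. The transfer matrix carries $r(n)$ to a multiple of $r(n+1)$ for all large integers $n$, and hence identically. For large real $n$, define $s(n)$ by requiring $r$ to be parallel to $\ell_++s\ell_-$. Then $s$ has period 1, it equals $e^{2\pi\I(\theta+C\eps)}$ at the integers, and
\[s=-\frac{\psi_+}{\psi_-}\cdot\frac{\det(r,(1,\rho_+))}{\det(r,(1,\rho_-))}.\]
By Proposition~\ref{Prop:A}(1), $e^{-2\pi\I\kappa n}\psi_+/\psi_-$ has an invertible limit. The last fraction is the image of the rational function
\[\zeta(n)=\frac{\det(r,(1,nk_+))}{\det(r,(1,nk_-))}\]
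under a M\"obius transformation tending to the identity. Thus $e^{2\pi\I\kappa n}\zeta(n)$ has an invertible limit along the integers. Since $\kappa$ is real and $\zeta$ is rational, $\zeta(\infty)$ is finite and invertible, and $\kappa$ is an integer. With $z=e^{2\pi\I n}$, the function $s/z^\kappa$ is now periodic and convergent, so
\[s=e^{2\pi\I(\theta+C\eps)}z^\kappa.\]

Next let $n\to-\infty$, and define $s'(n)$ by requiring $r$ to be parallel to $s'\tilde\ell_++\tilde\ell_-$. Since $\zeta$ has the same limit at $-\infty$, Proposition~\ref{Prop:A}(2) shows that $s'/z^\kappa$ is also periodic and convergent. So $s'=\lambda s$ for a constant $\lambda$. The transfer matrices carry this relation to all but countably many real $n$. For all but countably many large positive $n$, therefore, $\lambda s\tilde\ell_++\tilde\ell_-$ is parallel to $\ell_++s\ell_-$.

We take the determinant of these two vectors by Proposition~\ref{Prop:A}(3), and replace $t$ by $st$. The result is
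\begin{equation}\label{Eq:J}
\oint\frac{(t+\lambda)(t-1)}{t^2}H(t)\,dt=0,\qquad H(t)=\prod_i\frac1{(1-p_it)(1-q_i/t)},
\end{equation}
where, with $\sigma=e^{2\pi\I\theta}$,
\[p_i=\sigma z^{\xi_i}\bigl(1+2\pi\I\eps(C-\delta_{i1})\bigr),\qquad q_i=\sigma^{-1}z^{\eta_i}\bigl(1-2\pi\I\eps(C-\delta_{i1})\bigr).\]
The exponents $\xi_i=\kappa-X^*_i$ and $\eta_i=Y^*_i-\kappa$ are positive integers. There is no residue at $0$ or $\infty$, so we may take the contour to enclose just the poles $q_i$. The integral is a rational function of $z$ with infinitely many zeros, so it vanishes identically. For small $z$ the contour may be taken to be the unit circle. Setting $z=0$ gives $\lambda=1$, and \eqref{Eq:J} then says that $t$ and $t^{-1}$ have equal coefficients in $H(t)$.

Let $m_j$ and $m'_j$ be the numbers of $\xi_i$ and of $\eta_i$ equal to $j$. If $j$ is the least of the six exponents, the coefficient of $z^j$ gives $\sigma m_j=\sigma^{-1}m'_j$. The substitution $t\mapsto1/t$ shows that \eqref{Eq:J}, with $\lambda=1$, remains true when all $p_i$ and $q_i$ are inverted. Replacing $z$ by $1/z$, we get $\sigma^{-1}m_j=\sigma m'_j$ as well. Hence $\sigma^2=1$, and
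\[\log\frac{H(t)}{H(1/t)}=\sum_{l\ge1}\frac{\sigma^l(t^l-t^{-l})}{l}\sum_j(m_j-m'_j+2\pi\I\eps\,l\,e_j)z^{lj},\]
where $e_j=C(m_j+m'_j)-\delta_{j\xi_1}-\delta_{j\eta_1}$.

If $j$ were the least index with $m_j\ne m'_j$ or $e_j\ne0$, then the lowest term in $z$ of $H(t)-H(1/t)$ would be a nonzero multiple of $(t-t^{-1})z^j$, which is impossible. So $m_j=m'_j$ and
\[2Cm_j=\delta_{j\xi_1}+\delta_{j\eta_1}\qquad\text{for all }j.\]
Summing on $j$ gives $C=1/3$. Then $\frac23m_j$ is an integer, so each $m_j$ is 0 or 3. Thus the six exponents are equal, and the family is central.
\end{proof}

Combining our results, we obtain the solution to Problem~\ref{Pr1}.

\begin{Thm}\label{Thm:Main}
In a linear family, $P(n)$ is constant for large $n$ if and only if, for large $n$, the hexagon has the form $(2m-1,2m,2m-1)$ or $(2m,2m-1,2m)$, up to rotation, and the lozenge contains one of its two central triangles. The constant is then $1/3$.
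\end{Thm}

\begin{proof}
The constant lies strictly between 0 and 1, so the family is liquid. By Theorem~\ref{Thm:Conv} it is central, and so the constant is $1/3$. Its even members lie in a central family of slope 2, as do its odd members, and Proposition~\ref{Prop:Cent} applies to both. The converse is the theorem of \cite{CK,HG}.
\end{proof}

\section{Proof of the Asymptotic Formulas}

We derive Proposition~\ref{Prop:A} from the Barnes integrals
\[I_\pm(q)=\frac1{2\pi\I}\int_{-\I\infty}^{\I\infty}\Phi_\pm(l)q(l)\,dl,\qquad \Phi_\pm(l)=e^{\mp\pi\I l}\prod_i\Gamma(l-X_i)\Gamma(Y_i-l),\]
where the contour separates the increasing from the decreasing sequences of poles. We have
\begin{equation}\label{Eq:Phi}
\Phi_\pm(l+1)B(l+1)=\Phi_\pm(l)A(l),
\end{equation}
so shifting the contour gives $I_\pm(Q)=0$.

\begin{Lem}\label{Lem:Saddle}
Near each liquid point there is an analytic function $\kappa$, with $\max X_i<\kappa<\min Y_j$ at real points and $\kappa(-Y,-X)=-\kappa(X,Y)$, such that the following holds. At $(nX,nY)$, as $n\to+\infty$, the functions $I_\pm(l)/(nI_\pm(1))$ and $e^{2\pi\I n\kappa}I_+(1)/I_-(1)$ have uniform asymptotic expansions, whose constant terms are $k_\pm$ and a nonvanishing function.
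\end{Lem}

\begin{proof}
Let
\[\phi_\pm(k)=\sum_i\bigl((k-X_i)\log(k-X_i)+(Y_i-k)\log(Y_i-k)\bigr)\mp\pi\I k,\]
with principal logarithms, and define $2\pi\I\kappa=\phi_-(k_-)-\phi_+(k_+)$. The symmetry of $\kappa$ is immediate. By Stirling's formula, $\Phi_\pm(nk)$ is a factor independent of $k$, times $e^{n\phi_\pm(k)}$, times an asymptotic series with nonvanishing constant term.

Take $X,Y$ real. In the upper half-plane we have $e^{\phi_+'}=A/B$ and $-\pi<\Im\phi_+'<2\pi$, so the only critical point of $\phi_+$ there is the simple one at $k_+$. The harmonic function $\eta=-\Im\phi_+/\pi$ equals $\kappa$ at $k_+$, and its boundary values are
\[\eta(x)=x+\sum_i\max(X_i-x,0)-\sum_i\max(x-Y_i,0).\]
Thus $\eta(x)$ decreases weakly from $+\infty$ to $\max X_i$, equals $x$ between $\max X_i$ and $\min Y_j$, and then decreases weakly to $-\infty$. At infinity, $\phi_+'=2\pi\I+N/k+O(k^{-2})$, so $\eta=-2\Re k+O(1)$, and the set $\eta=\kappa$ has just one unbounded branch.

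The two sectors at $k_+$ in which $\eta>\kappa$ lie in different components of $\{\eta>\kappa\}$ in the closed half-plane, by the minimum principle. Each component meets the real axis, by the maximum principle and the behavior at infinity. So the set of real $x$ with $\eta(x)>\kappa$ is disconnected, and similarly for $\eta(x)<\kappa$. This forces $\max X_i<\kappa<\min Y_j$.

The equation $\eta(x)=\kappa$ now has three real solutions, the middle one being $\kappa$. The four arcs of $\eta=\kappa$ leaving $k_+$ cannot meet again, so they end at these three points and at $\I\infty$. On these arcs $\Re\phi_+$ is alternately increasing and decreasing. It decreases toward $\I\infty$, and hence also toward $\kappa$. It continues to decrease on the vertical ray below $\kappa$, where $\Im\phi_+'<0$.

We have found a contour for $I_+$ on which $\Re\phi_+$ has its only maximum at $k_+$ and decreases linearly at infinity. Its mirror image serves for $I_-$. Under a small complex change of $X,Y$, these contours need to be moved only near the saddle points. The lemma follows by the saddle point method.
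\end{proof}

The next identity is a duality relation of the kind found by Darling and Bailey \cite[Chapter X]{B}.

\begin{Lem}\label{Lem:Pair}
Let $J(k,l)=\bigl(A(k)B(l)-B(k)A(l)\bigr)/(k-l)$, and suppose that all $\Re R_{ij}>1$. Applying $L_\theta$ to $J$ in the variable $k$, and $I_\pm$ in the variable $l$, gives $-e^{\mp\pi\I\theta}$.
\end{Lem}

\begin{proof}
Choose $\gamma\not\equiv\Re\theta\pmod1$ with $\max\Re X_i<\gamma<\min\Re Y_j-1$. By \eqref{Eq:F} and \eqref{Eq:Phi}, shifting both $k$ and $l$ by 1 in the second term of $J$ turns the quantity in question into
\[\sum_{k\in\theta+\mathbb Z}\frac1{2\pi\I}\biggl(\int_{\Re l=\gamma}-\int_{\Re l=\gamma+1}\biggr)\frac{F(k)A(k)\Phi_\pm(l)B(l)}{k-l}\,dl.\]
Exactly one $k$ lies between the two lines. It contributes $F(k)A(k)\Phi_\pm(k)B(k)=-e^{\mp\pi\I\theta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:A}]
At $(nX,nY)$ the zeros of $Q$ are $nk_\pm$. A functional on quadratics that vanishes on $Q$ is a combination of the evaluations at these two points. Let $c_+,c_-$ be the coefficients for $L_\theta$. By Lemma~\ref{Lem:Saddle}, the coefficients for $I_+/I_+(1)$ and $I_-/I_-(1)$ are the rows of a matrix $\Lambda$ whose asymptotic expansion begins with the identity. We have $J(nk_\pm,nk_\mp)=0$, while $J_\pm=J(nk_\pm,nk_\pm)=(Q'B)(nk_\pm)$ is $n^5$ times a nonvanishing function. So Lemma~\ref{Lem:Pair} gives
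\[\begin{pmatrix}J_+c_+\\ J_-c_-\end{pmatrix}=-\Lambda^{-1}\begin{pmatrix}e^{-\pi\I\theta}/I_+(1)\\ e^{\pi\I\theta}/I_-(1)\end{pmatrix}.\]
Since $\ell_\theta=c_+\cdot(1,nk_+)+c_-\cdot(1,nk_-)$, part (1) follows from Lemma~\ref{Lem:Saddle}.

Let $\tilde\ell_\pm$ be the vector $(I_\pm(1),I_\pm(l))$ with $X$ and $Y$ interchanged. For $n<0$ we have $(nY,nX)=|n|(-Y,-X)$, and $(-Y,-X)$ is liquid, with zeros $-k_\mp$. So Lemma~\ref{Lem:Saddle} gives the expansions in part (2).

For $\Re N>0$ we may close the contour for $\tilde\ell_\pm$ to the right. By the reflection formula for the gamma function, the sum of the residues is a nonzero constant times
\[\oint\frac{e^{\mp\pi\I\theta}\,\ell_\theta\,d\theta}{\prod_i\sin\pi(\theta-X_i)\sin\pi(\theta-Y_i)},\]
where the contour encloses one point of each class $X_i+\mathbb Z$ and no other pole. Hence $\tilde\ell_\pm$ have the same transfer matrices as $\ell_\theta$, up to a common sign, and by analytic continuation this holds for all parameters. This completes part (2). Substituting $t=e^{2\pi\I\theta}$ gives part (3).
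\end{proof}

\begin{note}
Part (3) is a form of the classical three-term relations for ${}_3F_2(1)$; see \cite[Chapter III]{B}.
\end{note}

\end{document}
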